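\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\newcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt \medskip}
\newcommand{\Z}{\mathbb{Z}}
\title{Shortest conjugates in Baumslag--Solitar and Sol groups and finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the conjugacy growth series of the solvable Baumslag--Solitar group $BS(1,k)$, $k\ge 2$, is transcendental for every finite generating set, as conjectured by Ciobanu, Evetts and Ho. In fact the series satisfies no linear differential equation with polynomial coefficients, and the same is true for hyperbolic torus bundle groups and for lamplighter groups. The proof rests on a finite-state machine which reads the digits of a group element and computes the length of its shortest conjugate. We also show that in every finite extension of these groups, for instance in the fundamental group of any closed Sol manifold, the ball of radius $n$ meets on the order of $\alpha^n/n$ conjugacy classes, where $\alpha$ is the ordinary growth rate.
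\end{abstract}

\subsection*{1. Introduction}

The \emph{conjugacy growth} of a group is the discrete counterpart of the count of closed geodesics on a manifold. Let $G$ be a group with a finite generating set $S=S^{-1}$, and write $\|g\|$ for the word length of $g$. The length of a conjugacy class is the length of its shortest element. We denote by $c(n)$ the number of classes of length at most $n$. The \emph{conjugacy growth series} $C(z)$ is the sum of $z^{\rm length}$ over all the classes.

The series depends on $S$, and one would like to know which of its properties hold for \emph{every} $S$. In a virtually abelian group it is always rational \cite{evetts}. In a non-elementary hyperbolic group it is always transcendental. This was proved by Antol\'in and Ciobanu \cite{ac}, following a conjecture of Rivin \cite{rivin} and estimates of Coornaert and Knieper \cite{ck}. More recently, Ding and Yang \cite{dy} have estimated the conjugacy growth of acylindrically hyperbolic groups for arbitrary generators, and Vandeputte \cite{vandeputte} has obtained irrationality results for Heisenberg groups.

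Much less is known about solvable groups of exponential growth. Their conjugacy growth is exponential \cite{bc}, and Guo \cite{guo} has compared it with the ordinary growth in the abelian-by-cyclic case. As far as we know, the series itself has been analyzed only for special generators. Mercier \cite{mercier} did this for some wreath products. Ciobanu, Evetts and Ho \cite{ceh} computed it for the two standard generators of $BS(1,k)=\langle a,b\mid bab^{-1}=a^k\rangle$, found it to be transcendental, and conjectured that it is transcendental for all generating sets. Their computation starts from an explicit list of shortest representatives, and for arbitrary generators no such list is available. An element is essentially a string of digits, and a word writes these digits while moving along the string. It may pay to make several passes over some stretches and a single pass over others, and these choices interact through the carries.

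In this paper we prove the conjecture, in a stronger form and for more groups. We show that for every finite generating set, $C(z)$ is not \emph{D-finite}, i.e.\ it satisfies no nontrivial linear differential equation with polynomial coefficients (Theorem 4). This implies transcendence, since algebraic series are D-finite. The result holds for $BS(1,k)$ with $|k|\ge2$, for $\Z^d\rtimes_A\Z$ when $A$ has no eigenvalue of modulus $1$, and for $F\wr\Z$ when $F$ is a nontrivial finite abelian group. For any group containing one of these with finite index, we show that $c(n)$ lies between two positive multiples of $\alpha^n/n$, where $\alpha$ is the ordinary growth rate for the same generators. So the series is transcendental there as well (Theorem 5).

The idea comes from Romik's work on the Tower of Hanoi \cite{romik}. There a distance is the minimum of two digit sums, one for each of two alternative routes. Romik computes it with a machine which reads the digits, adds the common part of the two costs to a counter, and remembers only how the alternatives compare. An alternative that falls too far behind can never win, so finitely many states suffice. We apply this to the many ways of spelling a conjugacy class. The same device appears in the determinization of weighted automata \cite{mohri} and in the automata of Neumann and Shapiro \cite{ns}. Digit expansions were used to study ordinary growth, for particular generators, in \cite{brazil,ceg,putman}. Our treatment of carries follows ideas from numeration systems \cite{frougny} and algebraic dynamics \cite{ls}. Counting classes through cyclic shifts is familiar from \cite{ck,rivin,ceh}.

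In the next section we describe words as walks which write digits, and show that an optimal walk visits each position a bounded number of times. Section 3 constructs the machine. In section 4 we match conjugacy classes with strings and obtain an exact formula for $C(z)$. Section 5 deduces from the formula that $C(z)$ is not D-finite, and then treats finite extensions by a direct count.

\subsection*{2. Digits and walks}

Let $M$ be a nonzero finitely generated module over $\Z[t,t^{-1}]$ such that
\begin{itemize}
\item[(M1)] $fM=0$ for some $f\in\Z[t,t^{-1}]$ with no zeros on the unit circle;
\item[(M2)] $t^m-1$ is injective on $M$ for every $m\ge1$.
\end{itemize}
Our group is $G=M\rtimes\Z$, with the product $(x,m)(x',m')=(x+t^mx',m+m')$. The three families of the introduction arise from $M=\Z[1/k]$ with $f=t-k$, from $M=\Z^d$ with $f$ the characteristic polynomial of $A$, and from $M=F[t,t^{-1}]$ with $f$ the constant $|F|$.

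We call $m$ the \emph{height} of $(x,m)$, identify $x\in M$ with $(x,0)$, and put $\theta=(0,1)$. Since
$$ (y,j)(x,m)(y,j)^{-1}=(t^jx-(t^m-1)y,\ m), $$
the conjugacy classes of height $m$ correspond to the orbits of $t$ on
$$ M_m=M/(t^m-1)M. $$
Fix a finite generating set $S=S^{-1}$, with elements $s=(x_s,m_s)$, and let $r=\max|m_s|$. All constants may depend on $G$ and $S$.

Condition (M1) is used in the next two lemmas, through the fact that the Laurent expansion of $1/f$ on the unit circle has absolutely summable coefficients.

\paragraph{Lemma 1.} For every finite $E\subset M$ there is a finite $Y\subset M$ with the following property. If a sequence $(y_j)_{j\in\Z}$ in $M$ takes finitely many values, and $ty_{j+1}-y_j\in E$ for all $j$, then all $y_j$ lie in $Y$.

\paragraph{Proof.} Let $A$ be a finitely generated subgroup which contains $E$ and generates $M$ as a module. Put $M_+=\sum_{i\ge0}t^iA$ and $M_-=\sum_{i<0}t^iA$. For $n\ge1$ we have $y_j-t^ny_{j+n}\in M_+$ and $y_j-t^{-n}y_{j-n}\in M_-$. The sequence takes finitely many values, so taking $n$ large shows that $y_j$ lies in $W=M_+\cap M_-$.

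The group $W$ is finitely generated. To see this, choose $p$ such that the finitely generated group $A\cap tM_+$ lies in $tA+\dots+t^pA$. Suppose that $x=\sum_{i=1}^nt^{-i}a_i$ lies in $M_+$, with $a_i\in A$ and $n>p$. Then $a_n\in A\cap tM_+$, so the last term can be absorbed into the preceding ones. By induction, $W\subset t^{-1}A+\dots+t^{-p}A$.

Now write $f=\sum f_it^i$. The difference $t^iy_j-y_{j-i}$ lies in a finite set depending only on $i$ and $E$. Since $fy_j=0$, the convolution $\sum_if_iy_{j-i}$ lies in a finite subset of $W$ which does not depend on the sequence. Regard $(y_j)$ as a bounded sequence in the vector space $W\otimes\mathbb{R}$. Convolving with the coefficients of $1/f$ gives a bound on $y_j$ which does not depend on the sequence. Only finitely many elements of $W$ satisfy this bound. \qed

We think of the $y_j$ as \emph{carries}. If $0\in E$ and all $e_h$ lie in $E$, the lemma applies to finitely supported and to periodic sequences as follows.
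\begin{itemize}
\item[(C1)] If a finite sum $\sum_ht^he_h$ is zero, then $t^{-a}\sum_{h<a}t^he_h\in Y$ for all $a$.
\item[(C2)] We have $\sum_{h=0}^{m-1}t^he_h=(t^m-1)y$ if and only if there are $y_0,\dots,y_m\in Y$ with $y_0=y_m=y$ and $ty_{h+1}=y_h+e_h$ for $0\le h<m$.
\end{itemize}
In particular, a finite automaton reading $e_0\dots e_{m-1}$ can test whether $\sum t^he_h$ vanishes in $M_m$, and also (taking $y=0$) whether it vanishes in $M$.

\paragraph{Lemma 2.} For each $x\in M$ we have $\|nx\|=o(n)$ as $n\to\infty$.

\paragraph{Proof.} The limit $\nu(x)=\lim\|nx\|/n$ exists and is subadditive in $x$. It satisfies $\nu(nx)=|n|\nu(x)$, and $\nu(tx)=\nu(x)$ because $tx=\theta x\theta^{-1}$. Approximate $1/f$ by $P/q$, with $P\in\Z[t,t^{-1}]$ and $q$ a positive integer, so well that the absolute values of the coefficients of $q-Pf$ have sum at most $q/2$. Since $qx=(q-Pf)x$, we get $q\nu(x)\le q\nu(x)/2$. \qed

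A \emph{walk} of length $n$ is a word $s_1\dots s_n$ together with a starting height in $\Z$. To execute the letter $s$ at height $h$, we \emph{drop} $x_s$ at $h$ and then take $|m_s|$ unit steps to $h+m_s$. Drops and unit steps are called \emph{moves}. A drop of $x$ at $h$ is worth $t^hx$, and the \emph{value} of the walk is the sum over its drops. Thus a walk from $h$ to $h'$ with value $v$ represents the element $(t^{-h}v,h'-h)$.

The same formula assigns an element to any run of consecutive moves, which we call a \emph{piece}. A piece consists of whole letters and at most two partial ones. Respelling the partial letters, we find a constant $c_0$ such that
\begin{equation}\label{piece}
\textrm{a piece with $j$ drops represents an element of length at most $j+c_0$.}
\end{equation}
The respelled piece still visits all the heights that the piece visited.

A walk which ends $m\ge1$ above its starting point may be drawn as a closed walk on the circle $\Z/m\Z$. We then call it a \emph{loop}, order its moves cyclically, and take its value in $M_m$. Since the starting height is free, the length of the class of $(x,m)$ is the least length of a loop with value $x$. Likewise, the length of the class of $(x,0)$ is the least length of a closed walk on $\Z$ with value $x$.

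For a walk or a loop, let $N(h)$ be the number of moves starting at $h$, which we call the \emph{load}. Let $X(h)$ be the sum of the elements dropped at $h$. For a loop, $h$ is read modulo $m$. Let $n[a,b)$ be the number of drops at the heights $a,\dots,b-1$, and put
$$ g[a,b)=(X(a),1)(X(a+1),1)\cdots(X(b-1),1). $$

\paragraph{Lemma 3.} (i) For a loop on $\Z/m\Z$ and $a<b\le a+m$,
$$ \|g[a,b)\|\le n[a,b)+c_0(N(a)+N(b)). $$
(ii) Let a walk of length $n$ from $0$ to $m$ represent $g$, and let $0\le a\le b\le m$. Then $g=g_1\,g[a,b)\,g_2$, where $g_1=(\sum_{h<a}t^hX(h),a)$ and
$$ \|g_1\|+\|g[a,b)\|+\|g_2\|\le n+c_0(N(a)+N(b)+1). $$

\paragraph{Proof.} Cut just before each move that starts at $a$ or $b$. This gives at most $N(a)+N(b)$ pieces for a loop, and at most one more for a walk. Each piece is either a single drop at $a$ or $b$, or else runs within one of the regions into which $a$ and $b$ divide the line or circle, with its drops in the interior of that region. (If $b=a+m$ for a loop, the only region is the circle cut open at $a$.) When $a<b$, call a piece \emph{inner} if it is a drop at $a$ or runs within the region from $a$ to $b$.

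Each unit interval of that region is traversed upward once more than downward. So the inner pieces from $a$ to $b$ outnumber those from $b$ to $a$ by one, and the other inner pieces are closed. Run first those closed at $a$, then the crossings in alternating directions, then those closed at $b$. Since $M$ is abelian, the result represents $g[a,b)$, and (i) follows from (\ref{piece}).

In (ii), the pieces below $a$ consist of one from $0$ to $a$ (absent if $a=0$) and some that are closed at $a$. Together they represent $g_1$. The drops at $b$ and the pieces above $b$ represent $g_2$ in the same way. \qed

Call a loop \emph{efficient} if no shorter loop on the same circle has the same value. Call a walk on $\Z$ efficient if no shorter walk with the same endpoints and value visits all the heights that it visits. In particular, geodesic words give efficient walks.

\paragraph{Lemma 4.} There is an integer $K$ such that $N(h)\le K$ for all $h$, in every efficient walk or loop.

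\paragraph{Proof.} Let $\varepsilon=1/(2r+2)$. As $X(h)$ is a sum of at most $N(h)$ of the elements $x_s$, Lemma 2 gives a constant $c_1$ with
$$ \|(X(h),1)\|+2\|\theta\|\le\varepsilon N(h)+c_1. $$
Take $a<b$. For a loop assume that $b\le a+m$. For a walk with lowest and highest points $h_-$ and $h_+$, assume that $h_--1\le a$ and $b\le h_++1$. We claim that
\begin{equation}\label{surgery}
n[a,b)\le\sum_{h=a}^{b-1}(\varepsilon N(h)+c_1)+c_0(N(a)+N(b)+1).
\end{equation}

For a loop, any word for $g[a,b)\,g[b,a+m)$, started at $a$, has the same value. Bounding the second factor by Lemma 3(i) and using efficiency gives (\ref{surgery}).

For a walk, cut as in Lemma 3 and discard the inner pieces. What remains is at most one piece leading from the start to $a$ or $b$, at most one leading from $a$ or $b$ to the end, and pieces closed at $a$ or at $b$. Build a new walk as follows. Run the initial piece, if any. Go to $a$ by a power of $\theta$ and run the pieces closed there. Spell $g[a,b)$ and run the pieces closed at $b$. Finally go by a power of $\theta$ to the final piece and run it, or go to the endpoint if there is no such piece. Both exponents are at most $b-a$ in absolute value. The new walk has the same endpoints and value, and visits all the old heights, so (\ref{surgery}) follows again.

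A letter consists of at most $r+1$ moves. If one of them starts in $[a,b)$, then the letter either makes its drop there or has a move starting at $a$ or $b$. Hence
$$ \sum_{h=a}^{b-1}N(h)\le(r+1)\big(n[a,b)+N(a)+N(b)\big). $$
Combining this with (\ref{surgery}), and putting $K_0=2(r+1)c_1$ and $c_2=2(r+1)(c_0+1)$, we get
\begin{equation}\label{load}
\sum_{h=a}^{b-1}(N(h)-K_0)\le c_2(N(a)+N(b)+1).
\end{equation}

Call $h$ light if $N(h)\le K_0$. For a walk, $h_--1$ and $h_++1$ are light. A loop has a light height too, since
$$ \sum_{h=0}^{m-1}N(h)\le(r+1)\|g[0,m)\|\le\frac12\sum_{h=0}^{m-1}(N(h)+K_0). $$
If $h$ is not light, apply (\ref{load}) to the nearest light heights $a<h<b$. Only the first term of the sum can be negative, so $N(h)\le2K_0+c_2(2K_0+1)$. \qed

Our set of \emph{digits} $D$ consists of all sums of at most $K$ elements $x_s$, including $0$. Thus $X(h)\in D$ in every efficient walk or loop. From now on $Y=-Y$ is a set of carries for $E=D-D$. For a string $w=d_0\dots d_{m-1}$ in $D^*$ we write
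$$ |w|=m,\qquad [w]=\sum_ht^hd_h,\qquad g(w)=([w],m), $$
so that $g(uv)=g(u)g(v)$.

\paragraph{Lemma 5.} (i) For $m\ge1$, at most $|Y|$ of the elements $g(w)$ of height $m$ have a given value of $[w]$ in $M_m$.

(ii) Let $d$ be a nonzero digit and $\Lambda=|Y|+1$. Then the sums $\sum_{h\in J}t^hd$, for finite sets $J\subset\Lambda\Z$, are all distinct. In particular there are at least $2^{m/\Lambda}$ elements $g(w)$ of height $m$.

\paragraph{Proof.} Part (i) is immediate from (C2). A nonzero digit exists because $M\ne0$. If two of the sums in (ii) were equal, then (C1), applied just above the lowest position where they differ, would put $t^{-1}d,\dots,t^{-\Lambda}d$ in $Y$. These $\Lambda$ elements are distinct by (M2). \qed

\subsection*{3. Shortest conjugates in $G$}

Let $\ell(w)$ be the length of the conjugacy class of $g(w)$. We want to compute $\ell(w)$ in a single reading of $w$. Already for $BS(1,2)$ with the standard generators there are choices to make. A block of digits $1,1,1,0$ is spelled more cheaply as $-1,0,0,1$. A string consisting entirely of $1$'s needs no digits written at all, because a carry can travel around the circle.

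Such choices are described by a \emph{weighted automaton}. This is a finite directed graph in which every edge carries a digit and a cost, some vertices have an entry cost, and some have an exit cost. All costs are nonnegative integers. It computes the function that assigns to $w$ the least total cost of entering, following a path labeled $w$, and exiting.

By a \emph{finite-state machine} we mean, as in \cite{romik}, a deterministic automaton with an auxiliary counter. The counter starts at a fixed value, each transition adds a fixed integer to it, and its final value is the output. A weighted automaton cannot in general be replaced by such a machine. The next theorem gives a condition under which it can. As usual, a set of strings is \emph{regular} if a finite automaton recognizes it.

\paragraph{Theorem 1 - The finite-state machine.} Let $\psi:D^*\to\{0,1,2,\dots\}$ be computed by a weighted automaton. Suppose that for some constant $B$, all strings $u,v$ and all digits $d$,
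\begin{equation}\label{hyp}
\psi(uv)\le\psi(u)+\psi(v)+B,\qquad \psi(u)\le\min(\psi(ud),\psi(du))+B.
\end{equation}
Then $\psi$ is computed by a finite-state machine. Moreover, $D^*$ has a partition into finitely many regular sets $L_i$ such that, for suitable integers $e_k(i)$,
\begin{equation}\label{powers}
\psi(w^k)=k\psi(w)+e_k(i)\qquad(w\in L_i,\ k\ge1).
\end{equation}

\paragraph{Proof.} Delete the vertices that lie on no path from an entry to an exit. For a vertex $\sigma$, let $A_\sigma(u)$ be the least cost of entering and reaching $\sigma$ while reading $u$. Let $Z_\sigma(v)$ be the least cost of reading $v$ from $\sigma$ and exiting. Either may be infinite. Each vertex is one alternative in the formula
\begin{equation}\label{alts}
\psi(uv)=\min_\sigma\big(A_\sigma(u)+Z_\sigma(v)\big).
\end{equation}
Fix $v_\sigma$ with $Z_\sigma(v_\sigma)$ finite. By (\ref{hyp}),
$$ A_\sigma(u)+Z_\sigma(v_\sigma)\ge\psi(uv_\sigma)\ge\psi(u)-B|v_\sigma|. $$
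This and the symmetric argument give a constant $B_1$ with
$$ A_\sigma(u)\ge\psi(u)-B_1,\qquad Z_\sigma(v)\ge\psi(v)-B_1. $$
One consequence is that
\begin{equation}\label{additive}
\psi(uv)=\psi(u)+\psi(v)+O(1).
\end{equation}
Another is that if $\sigma$ attains the minimum in (\ref{alts}) for some $v$, then
$$ -B_1\le A_\sigma(u)-\psi(u)=\psi(uv)-\psi(u)-Z_\sigma(v)\le B+B_1. $$
So an alternative that is behind by more than $B+B_1$ never wins. The list of the remaining alternatives, with their differences $A_\sigma(u)-\psi(u)$, takes finitely many values. By (\ref{alts}) it determines the function
$$ \delta_u(v)=\psi(uv)-\psi(u). $$

Take these finitely many functions as the states. The machine starts in the state $\delta_\emptyset$ with the counter at $\psi(\emptyset)$. On reading $d$ in the state $\delta$, it adds $\delta(d)$ to the counter and moves to the state $v\mapsto\delta(dv)-\delta(d)$. After reading $u$ it is in the state $\delta_u$ and the counter holds $\psi(u)$.

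For the second claim, write $\delta\cdot w$ for the state reached from $\delta$ by reading $w$. On the way the counter grows by $\delta(w)$. Define the type of $w$ to be the map
$$ \delta\mapsto(\delta\cdot w,\ \delta(w)-\psi(w)). $$
By (\ref{additive}) there are finitely many types. The type of $wd$ is determined by $d$ and the type of $w$, so the strings of each type form a regular set. Finally,
$$ \psi(w^k)-k\psi(w)=\psi(\emptyset)+\sum_{j=0}^{k-1}\big((\delta_\emptyset\cdot w^j)(w)-\psi(w)\big) $$
depends only on $k$ and the type of $w$. \qed

\paragraph{Theorem 2.} The function $\ell$ satisfies the hypotheses, and hence the conclusions, of Theorem 1.

\paragraph{Proof.} Let $|w|=m\ge1$, take an efficient loop with value $[w]$, and put $w'=X(0)\dots X(m-1)$. By Lemmas 3(i) and 4, $\|g(w')\|\le\ell(w)+2c_0K$. By (C2), $[w']-[w]=(t^m-1)y$ with $y\in Y$, so $g(w)=y\,g(w')\,y^{-1}$. Therefore
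$$ \ell(w)\le\|g(w)\|\le\ell(w)+O(1), $$
and (\ref{hyp}) follows from the triangle inequality.

To construct the weighted automaton, describe a loop by its \emph{profile}: the numbers $\mu(h,s)$ of times the letter $s$ is executed at the height $h\in\Z/m\Z$. By Lemma 4 we need only profiles with $\sum_s\mu(h,s)\le K$. These are strings of length $m$ over a finite alphabet. Any such string defines a directed multigraph on $\Z/m\Z$, with $\mu(h,s)$ edges from $h$ to $h+m_s$. By Euler's theorem, it is the profile of a loop exactly when three conditions hold:
\begin{itemize}
\item at every vertex, the in-degree equals the out-degree;
\item the edges form a connected graph;
\item the signed number of passages from $m-1$ to $0$ is $1$.
\end{itemize}

B\"uchi's theorem \cite{buchi} states that a set of strings is regular if it is definable by a formula which refers to the letters and the order of the positions, and quantifies over positions and sets of positions. For $m>r$ our three conditions are of this kind. The first is local on the circle. The second says that a set of positions which no edge enters or leaves contains all of the edges or none. The third involves only the first and last $r$ positions. There are finitely many strings with $m\le r$, so the profiles of loops form a regular set.

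By (C2), the pairs $(w,\mu)$ in which $\mu$ is the profile of a loop with value $[w]$ are recognized by an automaton reading both strings in parallel. On each of its edges, erase the letter $\mu(h,\cdot)$ and charge the cost $\sum_s\mu(h,s)$. After we allow the empty string at cost $0$, the resulting weighted automaton computes $\ell$. \qed

\subsection*{4. Translating between conjugacy classes and strings}

Many strings describe the same class, and we now remove this redundancy. Inversion preserves length and reverses height, so
$$ C(z)=C_0(z)+2C_+(z), $$
where $C_0$ counts the classes of height zero and $C_+$ those of positive height.

We shall use the following standard observation. Suppose that $L$ is regular and that $\psi$ is computed by a finite-state machine. Run the two automata in parallel. Conditioning on the first digit read from each state gives a finite linear system, which shows that
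\begin{equation}\label{rational}
\sum_{w\in L}z^{\psi(w)}\eta^{|w|}\quad\textrm{is a rational function of $z$ and $\eta$.}
\end{equation}
In our applications $\psi(w)\ge|w|/r-O(1)$. The sum then converges for $|\eta|\le2$ when $z$ is small, and setting $\eta=1$ gives a rational function of $z$.

We begin with positive heights. By Lemma 4, each element of $M_m$ is the value of a string of length $m$. Let $\mathcal N$ consist of the lexicographically first such string for each $m\ge1$ and each element of $M_m$. This set is regular, by (C2) and the closure of regular sets under projection and complement.

If $m=kj$, multiplication by $1+t^j+\dots+t^{(k-1)j}$ is a bijection from $M_j$ to the set of fixed points of $t^j$ on $M_m$. Both injectivity and surjectivity follow by cancelling a divisor of $t^m-1$, as (M2) permits. On strings this map is $w\mapsto w^k$.

Now apply Burnside's lemma to the action of $\Z/m\Z$ on the elements of $M_m$ whose class has a given length. For each $k$ dividing $m$, this group has $\phi(k)$ elements of order $k$, where $\phi$ is Euler's function. Summing over $m$ and over the lengths, we get
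\begin{equation}\label{burnside}
C_+(z)=\sum_{k\ge1}\frac{\phi(k)}{k}\,Q_k(z),\qquad Q_k(z)=\sum_{w\in\mathcal N}\frac{z^{\ell(w^k)}}{|w|}.
\end{equation}
Let $L_i$ and $e_k(i)$ be as in (\ref{powers}) for $\psi=\ell$, and let $P_i(z,\eta)$ be the rational function (\ref{rational}) for the set $\mathcal N\cap L_i$. Then
\begin{equation}\label{Qk}
Q_k(z)=\sum_iz^{e_k(i)}F_i(z^k),\qquad F_i(z)=\int_0^1P_i(z,\eta)\,\frac{d\eta}{\eta}.
\end{equation}

The classes of height zero require a second machine.

\paragraph{Theorem 3.} The series $C_0(z)$ is rational.

\paragraph{Proof.} Let $\kappa=\max_{y\in Y}\|y\|$, and fix an integer $R>r(c_0K+\kappa)$. We first describe a way of \emph{trimming} a closed walk whose loads are at most $K$. Suppose that it visits both $a$ and $a-R$, and that $\sum_{h<a}t^hX(h)\in t^aY$. Cut it at $a$ into at most $K$ closed pieces. Those below $a$ contain at least $R/r$ drops, and can be replaced by one closed walk of length at most $\kappa$. By (\ref{piece}) we obtain a shorter closed walk with the same value, which still visits all the old heights $\ge a$. In the same way we can trim from above if the walk visits $a$ and $a+R$, and $\sum_{h\ge a}t^hX(h)\in t^aY$.

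Call $w=d_0\dots d_{m-1}$ \emph{tight} if $m>2R$ and, with $a=m-1-R$,
$$ \sum_{h<R}t^hd_h\notin t^RY,\qquad \sum_{h\ge a}t^hd_h\notin t^aY. $$
These conditions involve only the two ends of $w$, so the tight strings form a regular set.

A shortest closed walk with a given value is efficient and cannot be trimmed. Its string $X(h_-)\dots X(h_+)$ is therefore tight whenever $h_+-h_-\ge2R$. The length of the walk is at most $K(h_+-h_-+1)$, so all but finitely many classes of height zero contain $[w]$ for a tight $w$. In the other direction, (C1) shows:
\begin{itemize}
\item[($*$)] If $w$ is tight, every expansion $[w]=\sum_{h\in\Z}t^hd'_h$ with digits in $D$ has a nonzero digit at some $h<R$, and one at some $h\ge|w|-1-R$.
\end{itemize}

Two tight strings $w,w'$ give the same class when $[w]=t^j[w']$ for some $j$, and then $|j|<R$ by ($*$). For each such $j$, an automaton reading $w$ and $w'$ in parallel can test this equation, by padding the shorter string and delaying one input by $|j|$ digits. Choose for each class the lexicographically first of its shortest tight strings, if it has any. It follows that the chosen strings form a regular set $\mathcal N_0$.

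For an arbitrary string $w$, let $\lambda(w)$ be the least length of a closed walk with value $[w]$ such that
\begin{equation}\label{range}
h_-\le R,\qquad h_+\ge|w|-1-R.
\end{equation}
Clearly $\lambda(w)\ge|w|/r-O(1)$. If $w$ is tight, then by ($*$) and Lemma 4 a shortest closed walk satisfies (\ref{range}) automatically, so $\lambda(w)$ is the length of the class of $[w]$. In view of (\ref{rational}), it remains to verify that Theorem 1 applies to $\lambda$.

Replacing (\ref{range}) by the requirement that the walk visit both $0$ and $|w|$ changes $\lambda$ by $O(1)$. With that requirement, a walk for $u$ and a translated walk for $v$ can be joined at the height $|u|$ at bounded cost. Also, a first or last digit can be cancelled at bounded cost. This proves (\ref{hyp}).

Now let $|w|>2R$ and take a walk attaining $\lambda(w)$. It is efficient, so its loads are at most $K$. It has $h_->-R$ and $h_+<|w|+R$, since otherwise (C1) would let us trim it at $0$ or at $|w|$ without violating (\ref{range}). Its profile can thus be written alongside the padded string $0^Rw0^R$. We construct the weighted automaton as in Theorem 2, with an interval in place of the circle. We require a connected graph within the interval, with equal in- and out-degrees, which satisfies (\ref{range}) and has value $[w]$ in $M$. The padding is absorbed into the entry and exit costs. The finitely many strings with $|w|\le2R$ are given paths of their own. \qed

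\paragraph{Summary.} Whatever the generators, one pass over the digits of $w$ gives the length of the shortest conjugate of $g(w)$. The conjugacy growth series is
$$ C(z)=C_0(z)+2\sum_{k\ge1}\frac{\phi(k)}{k}\sum_iz^{e_k(i)}F_i(z^k), $$
where $C_0$ is rational and each $F_i$ is an integral of a rational function. What matters below is that the same finitely many functions $F_i$ serve for all $k$.

\subsection*{5. The number of conjugacy classes}

\subsubsection*{5.1. Can the series satisfy a linear differential equation?}

A D-finite series can be continued analytically along every path that avoids a certain finite set, namely the zeros of the leading coefficient of its equation. We will see that the terms of (\ref{burnside}) with $k$ prime make this impossible for $C(z)$.

Let $\rho$ be the radius of convergence of $\sum_{w\in\mathcal N}z^{\ell(w)}$. We have $|w|/r\le\ell(w)\le K|w|$. The number of strings of length $m$ in $\mathcal N$ is at most $|D|^m$, and by Lemma 5 it is at least $2^{m/\Lambda}/|Y|$. Hence $0<\rho<1$. By (\ref{powers}), the radius of convergence of $Q_k$ is $\rho^{1/k}$. For $0<x<1$ we also have
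$$ Q_k(x)\le\sum_{m\ge1}\big(|D|x^{k/r}\big)^m, $$
which decays exponentially once $k$ is large. So for each $p$, the tail
$$ T_p(z)=\sum_{k>p}\frac{\phi(k)}{k}Q_k(z) $$
is analytic in the disc $|z|<\rho^{1/(p+1)}$, which contains the point $\rho^{1/p}$.

Next, expand $P_i(z,\eta)/\eta$ in partial fractions with respect to $\eta$. Its poles $\eta_j(z)$ are algebraic functions of $z$, and for small $z$ they lie outside the closed unit disc. Integrating, we find that near a generic small $z$,
$$ F_i(z)=a_0(z)+\sum_{j\ge1}a_j(z)\log\big(1-1/\eta_j(z)\big), $$
a finite sum with algebraic functions $a_j$. Thus there is a finite set $\Sigma\subset\mathbb{C}$, containing $0$, such that every $F_i$ continues along every path that starts near $0$ and avoids $\Sigma$. By (\ref{Qk}), $Q_k$ continues along every path that starts near $0$ and avoids the $k$th roots of the points of $\Sigma$.

Suppose that $C(z)$ is D-finite. For distinct primes $p$, the sets $\{\rho^{k/p}:1\le k<p\}$ are disjoint. We may therefore choose a prime $p$ for which this set misses $\Sigma$, and for which $z_p=\rho^{1/p}$ is neither a pole of $C_0$ nor a singular point of the equation for $C$. Consider the identity
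$$ \frac{\phi(p)}{p}\,Q_p(z)=\frac{C(z)-C_0(z)}{2}-\sum_{k<p}\frac{\phi(k)}{k}Q_k(z)-T_p(z). $$
The terms on the right have finitely many exceptional points in the disc $|z|\le z_p$, and $z_p$ is not one of them. Join a point near $0$ to $z_p$ by a path that avoids these points and stays in the open disc until its end. The right-hand side continues along the whole path. Hence $Q_p$ extends analytically to a neighborhood of $z_p$.

But $Q_p$ has nonnegative coefficients and radius of convergence $z_p$, and by Pringsheim's theorem such a series is singular at $z_p$. This contradiction proves:

\paragraph{Theorem 4.} Let $G=M\rtimes\Z$, where $M$ is a nonzero finitely generated module satisfying (M1) and (M2). For every finite generating set, the conjugacy growth series of $G$ is not D-finite, and in particular it is transcendental. This applies to $BS(1,k)$ for $|k|\ge2$, to $\Z^d\rtimes_A\Z$ for $A\in GL_d(\Z)$ with no eigenvalue of modulus $1$, and to $F\wr\Z$ for every nontrivial finite abelian group $F$.

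\subsubsection*{5.2. The order of growth in a finite extension}

Now let $\Gamma$ contain $G$ with finite index. In this subsection $S$ is a finite symmetric generating set of $\Gamma$, and lengths are measured in $\Gamma$. Let $V(n)$ be the size of the ball of radius $n$ and $\alpha=\lim V(n)^{1/n}$. We have $V(n)\ge\alpha^n$ by submultiplicativity, and $\alpha>1$ by Lemma 5(ii). We shall determine the order of $c(n)$ using only section 2.

A subgroup of finite index in $G$ has the form $M'\rtimes\Z$, where $M'$ has finite index in $M$ and the generator acts as some $t^q$. It satisfies our hypotheses, with $f$ replaced by $\prod_{\zeta^q=1}f(\zeta t)$, a Laurent polynomial in $t^q$. So we may assume that $G$ is normal in $\Gamma$. Then $M$ is normal too, since by Lemma 2 it is the set of $g\in G$ with $\|g^n\|=o(n)$.

Choose coset representatives for $G$, including $1$. Given a word $s_1\dots s_n$ representing an element of $G$, let $\tau_i$ represent the coset of $s_1\dots s_i$, and replace $s_i$ by $\tau_{i-1}s_i\tau_i^{-1}$. The new letters come from a finite generating set of $G$, and they define a walk. The $\tau_i$ telescope, so (\ref{piece}) holds with lengths measured in $\Gamma$.

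The proofs of Lemma 3(ii), and of Lemma 4 for geodesic words, used only (\ref{piece}) and Lemma 2 to bound lengths. They therefore remain valid. Define $r,K,D,Y$ from the new letters; Lemma 5 holds as before. Let $H$ be the monoid $\{g(w):w\in D^*\}$. Applying Lemma 3(ii) to a geodesic, we get two facts.
\begin{itemize}
\item[(A)] Every $g\in G$ of height $m\ge0$ is a product $x\,g(w)\,x'$, with $x,x'\in M$ and $\|x\|+\|g(w)\|+\|x'\|\le\|g\|+O(1)$.
\item[(B)] $\|g(u)\|+\|g(v)\|\le\|g(uv)\|+O(1)$.
\end{itemize}
For (A) take $a=0$ and $b=m$. For (B) take $a=b=|u|$, and note that $g(u)^{-1}g_1\in Y$ by (C1).

\paragraph{Lemma 6.} For some $\gamma$ with $1<\gamma<\alpha$, the number of elements of $M$ of length at most $n$ is $O(\gamma^n)$.

\paragraph{Proof.} A geodesic for $x\in M$ of length $n$ gives a closed walk which visits at least $n/K$ heights. For some constant $\beta>0$ and all large $n$, at least $\beta n$ of these are multiples of $\Lambda$. Split the closed walk into a part going from $h_-$ to $h_+$ and a part coming back.

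Choose a set $J$ of $k=\lfloor\varepsilon n\rfloor$ of the multiples, where $0<\varepsilon<\beta$. With $d$ as in Lemma 5(ii), insert a drop of $d$ at each height of $J$ on the way up, and a drop of $-d$ on the way back. The two parts now represent elements $g_J,g_J'$ with
$$ g_Jg'_J=t^{-h_-}x,\qquad \|g_J\|+\|g'_J\|\le n+c_3(k+1), $$
where $c_3$ does not depend on $\varepsilon$. Different sets $J$ give different elements $g_J$, and there are at least $(\beta/\varepsilon)^k$ such sets.

The pair $(g_J,g_J')$ and the number $h_-$, which has $O(n)$ possible values, determine $x$. The number of pairs of total length at most $n'$ is $\alpha^{n'+o(n')}$. So the number of possible $x$ is at most
$$ \alpha^{n+o(n)}\big(\varepsilon\alpha^{c_3}/\beta\big)^{\varepsilon n}. $$
It suffices to take $\varepsilon<\beta\alpha^{-c_3}$. \qed

\paragraph{Lemma 7.} Let $V_H(n)$ be the number of elements of $H$ of length at most $n$. Both $V_H(n)$ and $V(n)$ lie between positive multiples of $\alpha^n$.

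\paragraph{Proof.} Suppose that $g(u)g(v)=g(u')g(v')$, with $\|g(u)\|=\|g(u')\|=n$ and $|u|\le|u'|$. Write $u'=u_1u_2$ with $|u_1|=|u|$. By (C1), $g(u)^{-1}g(u_1)\in Y$. Thus $\|g(u_1)\|\ge n-O(1)$, and (B) gives $\|g(u_2)\|=O(1)$. So $g(u)^{-1}g(u')$ has bounded length.

Consequently, if $H$ has $a_n$ elements of length exactly $n$, then $a_nV_H(n')\le c_4V_H(n+n')$ for all $n'$. Iterating gives $(a_n/c_4)^j\le V(jn)$ for all $j$. Hence $a_n\le c_4\alpha^n$ and $V_H(n)=O(\alpha^n)$.

Every element of $\Gamma$ is within bounded distance of $G$, and inversion reverses heights. So (A) and Lemma 6 give an integer $c_5$ with
$$ \alpha^n\le V(n)\le c_5\sum_{i\ge0}(i+1)\gamma^i\,V_H(n+c_5-i). $$
The right-hand side is $O(\alpha^n)$. For a large constant $I$, the terms with $i>I$ contribute at most $\alpha^n/2$. The other terms contribute $O(V_H(n+c_5))$, which gives the lower bound on $V_H$. \qed

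The lower bound on $c(n)$ now follows. An element $g\ne1$ of $H$ of length at most $n$ has height $m$ with $1\le m\le rn$. Its class in $G$ is an orbit of at most $m$ points of $M_m$, so by Lemma 5(i) it contains at most $rn|Y|$ elements of $H$. A class of $\Gamma$ inside $G$ splits into at most $[\Gamma:G]$ classes of $G$. By Lemma 7, $c(n)$ is at least a positive multiple of $\alpha^n/n$.

For the upper bound, recall that the infinite virtually cyclic group $\Gamma/M$ maps with finite kernel onto $\Z$ or onto the infinite dihedral group. So $\Gamma$ acts on the real line through a discrete group of isometries, and the kernel $\Gamma_0$ of the action contains $M$ with finite index. Take a class of length exactly $n$ and a shortest word in it, representing $g$. Let $p_i$ be its prefix of length $i$, and let $g_i=p_i^{-1}gp_i$ be the corresponding cyclic shift, which also has length $n$.

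If $g$ acts as a reflection, the points $p_i\cdot0$ travel from $0$ to its mirror image in bounded steps. One of them is therefore close to the fixed point of $g$, and the corresponding $g_i$ is a reflection about a point at bounded distance from $0$. It follows that if $g$ is a reflection or lies in $\Gamma_0$, then some $g_i$ lies in a fixed finite union of cosets of $M$. By Lemma 6 there are $O(\gamma^n)$ such classes.

It remains to consider the elements that act as nontrivial translations. Such an element has a power in $G\setminus M$, so by (M2) its centralizer meets $M$ trivially. Hence the centralizer has at most $[\Gamma_0:M]$ elements in $\Gamma_0$, and it has $O(n)$ elements of length at most $n$, with a uniform constant. It contains no reflections.

Let $g$ be a nontrivial translation, and look at the shifts $g_i$ with $0\le i\le n/2$. If $g_i=g_j$ with $i<j$, then $p_i^{-1}p_j$ has length $j-i$ and commutes with $g_i$. If some such element is a nontrivial translation, then $g_i$ lies in its centralizer. This accounts for $O(n\alpha^{n/2})$ classes. Otherwise all these elements lie in $\Gamma_0$, so no value occurs more than $[\Gamma_0:M]$ times among the $g_i$. The class then has at least $n/(2[\Gamma_0:M])$ elements of length $n$, and by Lemma 7 there are $O(\alpha^n/n)$ such classes. Summing over the lengths gives $c(n)=O(\alpha^n/n)$.

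We finish with the usual criterion for transcendence (see \cite{flajolet,ac}). As $x$ increases to $1/\alpha$, the sum $\sum c(n)x^n=C(x)/(1-x)$ stays between positive multiples of $-\log(1-\alpha x)$. An algebraic function has a Puiseux expansion, so it either stays bounded or grows like a power. We have shown:

\paragraph{Theorem 5.} Let $\Gamma$ contain one of the groups of Theorem 4 with finite index; for example, $\Gamma$ may be the fundamental group of any closed Sol manifold. For every finite generating set there are positive constants $b_1,b_2$ such that
$$ b_1\frac{\alpha^n}{n}\le c(n)\le b_2\frac{\alpha^n}{n}\qquad(n\ge1), $$
where $\alpha$ is the growth rate of $\Gamma$ for that generating set. The conjugacy growth series of $\Gamma$ is transcendental.

\bigskip
We have not proved that the stronger conclusion of Theorem 4 passes to finite extensions. Our method would require an exact formula like (\ref{burnside}) for each coset of $G$.

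\end{document}
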